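\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,width=16cm,top=3cm,bottom=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathscr B}

\begin{document}

\title{Exceptional Sets of Restrictive Tight Maps: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J.~Park and K.~Park proved that every restrictive tight map, and in particular the Chacon transformation, is mixing outside a single set of times $J$ with
\[
|J\cap[0,n]|\le(\log n)^{h(n)}\quad\text{for all large }n,
\]
where $h$ may diverge as slowly as one wishes. We give a short, self-contained proof, with $J$ explicit. The correlation at time $n$ is computed in a tower of height about $\log n$. There it is a sum of at most five terms, and for coboundaries each term is bounded by Parseval's identity. The accompanying lower bound follows from one of the same lemmas.
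\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\B,\mu,T)$ be a probability-preserving system. A set $J\subseteq\N$ is \emph{exceptional} for a pair $A,B\in\B$ if
\[
\mu(A\cap T^{-n}B)\longrightarrow\mu(A)\mu(B)\qquad(n\to\infty,\ n\notin J),
\]
and it is \emph{exceptional for $\B$} if this holds for all pairs. Thus $T$ is mixing when the empty set is exceptional for $\B$, and it is weakly mixing when each pair has an exceptional set of density zero \cite[Theorem~2.36]{EW}.

Park and Park \cite{PP} asked how small $J$ can be for systems that are weakly mixing but not mixing. They found the answer for a class of rank-one systems that includes the Chacon transformation. The purpose of this paper is to give a simpler proof of their result.

\subsection{Main results}

Tight maps and restrictive tight maps are defined in Section~\ref{sec:rank-one}. The following is the main theorem of \cite{PP} (Theorem~1.2 there), together with its $L^2$ form.

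\begin{theorem}\label{thm:upper}
Let $(X,\B,\mu,T)$ be a restrictive tight map, and let $h:\N\to\mathbb R_{>0}$ increase to infinity. There is a set $J\subseteq\N$, exceptional for $\B$, such that
\[
|J\cap[0,n]|\le(\log n)^{h(n)}
\]
for all sufficiently large $n$. Moreover, for all $f,g\in L^2(\mu)$, we have $\int (f\circ T^n)\,g\,d\mu\to\int f\,d\mu\int g\,d\mu$ as $n\to\infty$ outside $J$.
\end{theorem}

The function $h$ cannot be replaced by a constant, as the next result \cite[Theorem~1.4]{PP} shows. It is not needed for Theorem~\ref{thm:upper}, but it takes only a few more lines to prove.

\begin{theorem}\label{thm:lower}
Let $T$ be a tight map with $s_{m-1}=0$, and let $t>0$. There is $A\in\B$ such that every exceptional set $J$ for $(A,A)$ satisfies $|J\cap[0,n]|\ge(\log n)^t$ for all sufficiently large $n$.
\end{theorem}

\subsection{Related work}

The proof in \cite{PP} fixes a tower and writes the self-correlation of its base as a sum, over $l$, of the probabilities that the $l$-th return occurs at time $n$. The number of terms is unbounded, so the return-time distributions have to be compared with one another. This is done with variation bounds obtained by coupling random walks, $L^1$ bounds between neighboring distributions, and upper and lower envelopes. Times at which no return occurs need their own argument, and a diagonal construction then merges the sets obtained from different towers. We use none of these steps. We do keep two ideas from \cite{PP}: the recursion for return times (Lemma~\ref{lem:rec}), and the principle that the bad times come from integers $l$ with a simple base-$m$ expansion.

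The other close predecessor is the description of all weak limits of powers of the Chacon transformation by Janvresse, Prikhod'ko, de la Rue and Ryzhikov \cite{JPRR}. For that map, they work over the $3$-adic odometer, derive the recursion, and bound the characteristic functions of the return times \cite[Theorem~3.3 and Lemma~4.3]{JPRR}. Our Lemma~\ref{lem:fourier} adapts their bound to restrictive tight maps. They also use ergodicity to turn approximate invariance under a unit shift into convergence to the product measure \cite[Lemma~5.3]{JPRR}, and our use of coboundaries is a version of this step. They do not count exceptional times.

The odometer model is standard for rank-one maps; see \cite[Section~4]{ALR}. Similar bounds on characteristic functions occur in the study of digital functions, for example in \cite[Proposition~3.10]{SS}. Moll \cite{Moll} estimated the speed of weak mixing of the Chacon transformation, and Boos and Saussol \cite{BS} carried the return-time method of \cite{PP} over to random Chacon maps by means of a local limit theorem.

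\subsection{Main ideas and outline}

Our contribution is Proposition~\ref{prop:key}, which combines two observations.

First, the tower may grow with $n$. Return times of size at most $n$ fluctuate by only $O(\log n)$, whatever the tower. In a tower of height comparable to $\log n$, at most five returns can therefore affect the correlation at time $n$. The price is that a bad return spoils $O(\log n)$ values of $n$, and this is absorbed by the exponent $h(n)$.

Second, by ergodicity it is enough to treat coboundaries $f\circ T-f$. For these we need only an upper bound on each of the five terms, so no main term has to be identified. The coboundary supplies a factor $1-z$ on the Fourier side, which vanishes at the only point where the characteristic functions of the return times fail to decay.

Section~\ref{sec:tight} proves the recursion and two consequences of it. Section~\ref{sec:proof} proves both theorems, and Section~\ref{sec:questions} records where the hypotheses enter.

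\subsection{Notation}

We write $Uf=f\circ T$. Functions on $X$ are real-valued, which loses no generality, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\mu)$. The variable $z$ ranges over the unit circle, and $dz$ is its Haar probability measure. The ring of $m$-adic integers $y=\sum_{j\ge0}y_jm^j$ is denoted by $\Z_m$, and $\E$ is expectation when the digits $y_j\in\{0,\dots,m-1\}$ are independent and uniform.

\section{Tight Maps and Their Return Times}\label{sec:tight}

\subsection{The rank-one construction}\label{sec:rank-one}

Fix integers $m\ge2$ and $s_0,\dots,s_{m-1}\ge0$. Put $s=s_0+\dots+s_{m-1}$, and read the index of $s_d$ modulo $m$. Tower $0$ is an interval. To obtain tower $k+1$, cut tower $k$ into subcolumns $0,\dots,m-1$ of equal width, add $s_d$ spacers above subcolumn $d$, and stack the subcolumns in order. Tower $k$ has base $A_k$ and height $H_k$, where
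\[
H_0=1,\qquad H_{k+1}=mH_k+s.
\]
The map $T$ that moves each point up one level, with the total measure normalized to $1$, is called a \emph{tight map}. Like every rank-one map, it is invertible and ergodic \cite{Fer}.

Let $V_k$ be the linear span of the indicators of the levels $T^iA_k$, $0\le i<H_k$. The spaces $V_k$ increase with $k$. Their union $V$ is dense in $L^2(\mu)$, because the towers exhaust $X$ and their levels generate $\B$.

\begin{definition}[{\cite[Definition~4.2]{PP}}]
A tight map is \emph{restrictive} if $s_{m-1}=0$, $\gcd(s_0,\dots,s_{m-1})=1$, and for each $1\le r<m$ the numbers
\[
\gcd\{s_{d+r}-s_d:0\le d\le m-r-2\},\qquad \gcd\{s_{d+r}-s_d:m-r\le d\le m-2\}
\]
lie in $\{0,1\}$ and are not both $0$. (The gcd of $\varnothing$ or of $\{0\}$ is $0$.)
\end{definition}

The Chacon transformation, with $m=3$ and spacers $(0,1,0)$, is an example. Every restrictive map has $s\ge1$ and satisfies
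\begin{equation}\label{eq:gcd}
\gcd\{s_{d+r}-s_d:\ 0\le d\le m-2,\ d\ne m-r-1\}=1\qquad(1\le r<m).
\end{equation}

\emph{From now on we assume $s_{m-1}=0$.} For $y\in\Z_m$, let $\psi(y)=s_{y_j}$, where $y_j$ is the first digit of $y$ different from $m-1$. If there is no such digit, let $\psi(y)=0$. Then $0\le\psi\le s$, and
\begin{equation}\label{eq:psi}
\psi(my+d)=s_d+\mathbf 1_{\{d=m-1\}}\,\psi(y)\qquad(y\in\Z_m,\ 0\le d<m).
\end{equation}

Give a point of $A_k$ the digits $y_0,y_1,\dots$, where $y_j$ is the number of the subcolumn of tower $k+j$ that contains it. Up to null sets, this identifies $A_k$, with its normalized measure, with $\Z_m$. Suppose that $y_0=\dots=y_{j-1}=m-1\ne y_j$. As $s_{m-1}=0$, the orbit of $y$ reaches the top of tower $k+j$ after $H_k-1$ steps. It then crosses $s_{y_j}$ spacers and arrives at the base of subcolumn $y_j+1$ of that tower, at the point with digits $0,\dots,0,y_j+1,y_{j+1},\dots$. So $y$ first returns to $A_k$ at time $H_k+\psi(y)$, at the point $y+1$. Its $l$-th return time is therefore
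\begin{equation}\label{eq:return}
t_{k,l}(y)=lH_k+\psi_l(y),\qquad\text{where}\quad\psi_l(y)=\sum_{i=0}^{l-1}\psi(y+i)\quad(l\ge0).
\end{equation}
We use \eqref{eq:return} to define $t_{k,l}$ at every point of $\Z_m$. Note that $\psi_l$ does not depend on $k$, and that $t_{k,l+1}-t_{k,l}\ge H_k$.

\subsection{The recursion}

Put $\sigma_r(d)=s_d+s_{d+1}+\dots+s_{d+r-1}$, with $\sigma_0(d)=0$.

\begin{lemma}\label{lem:rec}
For $l\ge0$, $0\le d,r<m$ and $y\in\Z_m$,
\[
\psi_{ml+r}(my+d)=ls+\sigma_r(d)+
\begin{cases}
\psi_l(y)&\text{if }d+r<m,\\
\psi_{l+1}(y)&\text{if }d+r\ge m.
\end{cases}
\]
\end{lemma}

\begin{proof}
Sum \eqref{eq:psi} over the $ml+r$ consecutive points starting at $my+d$. The first terms on the right add up to $ls+\sigma_r(d)$. The second term appears at the points $m(y+q)+m-1$ with $0\le q<l+\lfloor(d+r)/m\rfloor$, where it equals $\psi(y+q)$.
\end{proof}

\subsection{Properties of $\psi_l$}

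Let $\nu(l)$ be the number of nonzero base-$m$ digits of $l$.

\begin{lemma}\label{lem:osc}
For every $l\ge0$, we have $\max\psi_l-\min\psi_l\le2s\,\nu(l)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rec}, the quantity $\psi_{ml+r}(my+d)-ls-\psi_l(y)$ vanishes if $r=0$. It lies in $[0,2s]$ otherwise, since $\sigma_r(d)$ and $\psi_{l+1}-\psi_l$ both lie in $[0,s]$. Now induct on the number of digits, starting from $\psi_0=0$.
\end{proof}

For integers $L,K\ge0$, let
\[
D(L,K)=\Bigl\{\sum_{j=0}^{L}e_jm^j:\ e_j\in\Z,\ |e_j|<m,\ \text{at most $K$ of the $e_j$ are nonzero}\Bigr\}.
\]
Each element is a sum of $K$ terms $em^j$ with $|e|<m$ and $0\le j\le L$, some of them possibly zero. Hence
\begin{equation}\label{eq:count}
|D(L,K)|\le\bigl(2m(L+1)\bigr)^K.
\end{equation}
Outside this small set, the characteristic function $\varphi_l(z)=\E\,z^{\psi_l}$ is small away from $z=1$.

\begin{lemma}\label{lem:fourier}
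Let $T$ be restrictive. There is a sequence $\varepsilon_K\to0$ such that
\[
|1-z|\,|\varphi_l(z)|\le\varepsilon_K\qquad\text{whenever }|z|=1,\ \ 0\le l\le m^L,\ \ l\notin D(L,K).
\]
\end{lemma}

\begin{proof}
Averaging over $d$ and $y$ in Lemma~\ref{lem:rec} gives $\varphi_{ml+r}=z^{ls}(P_r\varphi_l+Q_r\varphi_{l+1})$, where
\[
P_r(z)=\frac1m\sum_{0\le d<m-r}z^{\sigma_r(d)},\qquad Q_r(z)=\frac1m\sum_{m-r\le d<m}z^{\sigma_r(d)}.
\]
With $\rho=\max_{1\le r<m}(|P_r|+|Q_r|)\le1$, we obtain
\begin{equation}\label{eq:contract}
|\varphi_{ml}|=|\varphi_l|,\qquad|\varphi_{ml+r}|\le\rho\max(|\varphi_l|,|\varphi_{l+1}|)\quad(1\le r<m).
\end{equation}
If $\rho(z)=1$, then for some $1\le r<m$ the terms of $P_r(z)$ are all equal, and so are those of $Q_r(z)$. Since $\sigma_r(d+1)-\sigma_r(d)=s_{d+r}-s_d$, condition \eqref{eq:gcd} forces $z=1$. So the continuous functions $|1-z|\rho(z)^K$ decrease to $0$ pointwise as $K\to\infty$. By Dini's theorem, their maxima $\varepsilon_K$ tend to $0$.

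It remains to show that $|\varphi_l|\le\rho^K$ if $0\le l\le m^L$ and $l\notin D(L,K)$. We induct on $L$. The claim is trivial for $K=0$, so let $K\ge1$. For $L=0$ there is no such $l$. For $L\ge1$, write $l=ml'+r$ with $0\le r<m$. If $r=0$, then $l'\le m^{L-1}$ and $l'\notin D(L-1,K)$. If $r\ne0$, then $l'+1\le m^{L-1}$, and the two expressions
\[
l=ml'+r=m(l'+1)-(m-r)
\]
show that neither $l'$ nor $l'+1$ lies in $D(L-1,K-1)$. In both cases the claim follows from \eqref{eq:contract} and the induction hypothesis.
\end{proof}

\section{The Exceptional Set: Proof of the Main Theorems}\label{sec:proof}

\subsection{Correlations in a tower of logarithmic height}

Let $T$ be restrictive. For $L\ge1$, let $k=k(L)$ be the least integer with $H_k\ge2sL$, and set
\[
E(L,K)=\bigl\{n\in\Z:\ |n-t_{k,l}(0)|\le2H_k\text{ for some }l\ge0\text{ in }D(L,K)\bigr\}.
\]

\begin{proposition}\label{prop:key}
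If $0\le n<m^L$ and $n\notin E(L,K)$, then for all $f,g\in V_{k(L)}$,
\[
|\langle U^n(Uf-f),g\rangle|\le5\,\varepsilon_K\|f\|\,\|g\|.
\]
\end{proposition}

\begin{proof}
Write $k=k(L)$ and $t_l=t_{k,l}$. Let $F(i)$ and $G(i)$ be the values of $f$ and $g$ on the level $T^iA_k$ for $0\le i<H_k$, and let $F(i)=G(i)=0$ for all other integers $i$. The forward orbit of $y\in A_k$ climbs tower $k$ once from each time $t_l(y)$, and is otherwise outside the tower. Thus $f(T^py)=\sum_{l\ge0}F(p-t_l(y))$ for $p\ge0$, and
\[
\langle U^nf,g\rangle=\mu(A_k)\sum_iG(i)\,\E\,f(T^{n+i}y)=\sum_{l\ge0}\E\,\gamma(n-t_l),
\]
where $\gamma(p)=\mu(A_k)\sum_iF(p+i)G(i)$. Subtracting this from the same identity at time $n+1$ gives
\begin{equation}\label{eq:sum}
\langle U^n(Uf-f),g\rangle=\sum_{l\ge0}\E\bigl[\gamma(n+1-t_l)-\gamma(n-t_l)\bigr].
\end{equation}

\emph{At most five terms are nonzero.} We have $\gamma(p)=0$ for $|p|\ge H_k$. So if the $l$-th term is nonzero, then $|n-t_l(y)|\le H_k$ for some $y$. This gives $l\le n/H_k+1\le m^L$, and hence $\nu(l)\le L$. By Lemma~\ref{lem:osc}, $|t_l(y)-t_l(0)|\le2sL\le H_k$, so
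\[
|n-t_l(0)|\le2H_k.
\]
The numbers $t_l(0)$ are at least $H_k$ apart, so at most five indices $l$ qualify. None of them lies in $D(L,K)$, because $n\notin E(L,K)$.

\emph{Each nonzero term is small.} Write $\widehat u(z)=\sum_pu(p)z^p$. Then $\widehat\gamma=\mu(A_k)\widehat F\,\overline{\widehat G}$, so the Cauchy--Schwarz inequality and Parseval's identity give $\int|\widehat\gamma|\,dz\le\|f\|\,\|g\|$. By Fourier inversion and \eqref{eq:return}, the $l$-th term of \eqref{eq:sum} equals
\[
\int\widehat\gamma(z)\,z^{lH_k-n-1}\,(1-z)\,\varphi_l(z)\,dz.
\]
For the indices found above, Lemma~\ref{lem:fourier} bounds its modulus by $\varepsilon_K\|f\|\,\|g\|$.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Put $K_L=\lfloor h(m^{L-1})/2\rfloor$ and define
\[
J=\bigcup_{L\ge1}\Bigl(E(L,K_L)\cap[m^{L-1},m^L)\Bigr).
\]
Given $n\ge1$, let $L$ be determined by $m^{L-1}\le n<m^L$.

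\emph{The size of $J$.} Since $H_0<2sL$, the minimality of $k=k(L)$ gives $H_k=mH_{k-1}+s\le3smL$. By \eqref{eq:count},
\[
|E(L,K)|\le(4H_k+1)\bigl(2m(L+1)\bigr)^K\le(CL)^{K+1},\qquad C=13sm.
\]
The sequence $K_L$ is nondecreasing, so
\[
|J\cap[0,n]|\le L\,(CL)^{K_L+1}\le(CL)^{h(n)/2+2}.
\]
For large $n$ we have $CL\le(\log n)^{3/2}$ and $h(n)\ge12$, and then the right side is at most $(\log n)^{h(n)}$.

\emph{Convergence outside $J$.} Let $n\to\infty$ outside $J$. Then $k(L)\to\infty$ and $K_L\to\infty$. Any two functions in $V$ eventually lie in $V_{k(L)}$, so Proposition~\ref{prop:key} gives
\begin{equation}\label{eq:limit}
\langle U^nu,g\rangle\to0
\end{equation}
for all $u\in(U-I)V$ and $g\in V$. A function orthogonal to $(U-I)V$ is $U$-invariant, hence constant by ergodicity. So $(U-I)V$ is dense among the functions of mean zero. Since $\|U^n\|=1$, the limit \eqref{eq:limit} extends to all $u,g\in L^2(\mu)$ with $\int u\,d\mu=0$. Taking $u=f-\int f\,d\mu$ proves the $L^2$ statement, and $f=\mathbf 1_B$, $g=\mathbf 1_A$ shows that $J$ is exceptional for $\B$.
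\end{proof}

\subsection{The lower bound}

As in \cite{PP}, we look for times that fall between two consecutive returns.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix an integer $K>t$, choose $k$ with $H_k>2sK+1$, and let $A=A_k$. For each $l$ with $\nu(l)\le K$, put $n_l=1+\max t_{k,l}$. By Lemma~\ref{lem:osc}, every $y$ satisfies
\[
t_{k,l}(y)<n_l\le t_{k,l}(y)+2sK+1<t_{k,l+1}(y).
\]
Hence $\mu(A\cap T^{-n_l}A)=0$. The $n_l$ increase strictly with $l$, and an exceptional set $J$ for $(A,A)$ must contain all but finitely many of them. At least $\binom LK$ indices $l<m^L$ have $\nu(l)\le K$, and for these $n_l\le(H_k+s)m^L$. Taking $L=\lfloor\log_m(n/(H_k+s))\rfloor$, we get
\[
|J\cap[0,n]|\ge\binom LK-O(1)\ge(\log n)^t
\]
for all sufficiently large $n$.
\end{proof}

\section{Related Problems}\label{sec:questions}

The proof of Theorem~\ref{thm:upper} uses only two parts of the definition of a restrictive map. The condition $s_{m-1}=0$ makes $\psi$ bounded, and \eqref{eq:gcd} gives $\rho(z)<1$ for $z\ne1$. Park and Park ask whether their results extend to other tight maps, such as Chacon's original example with $m=2$ and spacers $(0,1)$. That map satisfies neither condition, and we do not treat it here.

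\begin{thebibliography}{9}

\bibitem{BS}
A.~Boos and B.~Saussol, \emph{Keplerian shear for Chacon transformations}, arXiv:2601.05631.

\bibitem{EW}
M.~Einsiedler and T.~Ward, \emph{Ergodic Theory with a View Towards Number Theory}, Graduate Texts in Mathematics 259, Springer, 2011.

\bibitem{ALR}
E.~H. El Abdalaoui, M.~Lema\'nczyk and T.~de la Rue, \emph{On spectral disjointness of powers for rank-one transformations and M\"obius orthogonality}, J. Funct. Anal. \textbf{266} (2014), 284--317; arXiv:1301.0134.

\bibitem{Fer}
S.~Ferenczi, \emph{Systems of finite rank}, Colloq. Math. \textbf{73} (1997), 35--65.

\bibitem{JPRR}
\'E.~Janvresse, A.~A. Prikhod'ko, T.~de la Rue and V.~V. Ryzhikov, \emph{Weak limits of powers of Chacon's automorphism}, Ergodic Theory Dynam. Systems \textbf{35} (2015), 128--141; arXiv:1301.2904.

\bibitem{Moll}
N.~Moll, \emph{Speed of weak mixing for the Chacon map}, arXiv:2308.00823.

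\bibitem{PP}
J.~Park and K.~Park, \emph{Size of exceptional sets in weakly mixing systems}, arXiv:2301.09786. Numbering refers to the version that treats restrictive tight maps.

\bibitem{SS}
B.~Sobolewski and L.~Spiegelhofer, \emph{Block occurrences in the binary expansion}, arXiv:2309.00142.

\end{thebibliography}

\end{document}
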